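# Group Algebras of Stable Range One

Claude

*Autonomous unpublished manuscript*

**Abstract.** The group algebra of a locally finite group over a field has stable range one. We show that the converse is false by constructing an infinite finitely generated group whose group algebra has stable range one over every field. We also prove that every group embeds in a group whose group algebras in characteristic $0$ have stable range one.

## 1. Introduction

Let $G$ be a group, $K$ a field and $KG$ the group algebra of $G$ over $K$. A ring $R$ has *stable range one* if, whenever $aR+bR=R$, the coset $a+bR$ contains a unit of $R$. This condition is due to H. Bass [1] (see also [2]). It implies that finitely generated projective modules cancel from direct sums [3].

Semilocal rings [1] and algebraic algebras [4] have stable range one. Hence so does $KG$ when $G$ is locally finite. D. Khurana and C. Kumar [5] extended this to coefficients in an abelian exchange ring. The problem considered here is the converse: must $G$ be locally finite if $KG$ has stable range one? It is the common generalization of the classical questions whether a semilocal, or an algebraic, group algebra must come from a locally finite group (see [6] for background). As far as we know, all previous examples of group algebras of stable range one had a locally finite group. Reduced group $C^*$-algebras often have stable rank one, for example those of nonabelian free groups [7], but this does not pass to the group algebra.

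In this paper we answer the question in the negative. We first give conditions on $G$ under which $KG$ has stable range one exactly when it is *directly finite*, that is, when $ab=1$ implies $ba=1$ (Theorem 1). We apply this to construct an infinite finitely generated group $G$ such that $KG$ has stable range one for every field $K$ (Theorem 2). Finally we show that in characteristic $0$ stable range one puts no restriction on the subgroups of $G$ (Theorem 3). The questions on semilocal and algebraic group algebras are not decided here.

Several ideas come from earlier work. The description of stable range by epimorphisms follows R. B. Warfield [8]. The use of almost central elements to gain room is modelled on M. Rørdam's theorem on UHF-stable $C^*$-algebras [9]. The almost invariant sets in Lemma 2 are of the kind used by A. S. Kechris and T. Tsankov [10]. The group in Theorem 2 combines P. Hall's tower of permutation groups [11] with truncated presentations of wreath products (see [12]). Group algebras of algebraically closed and universal groups were studied in [13], where their augmentation ideals were shown to be simple.

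## 2. The stable range of $KG$

Let $\ell$ be a prime. We call $G$ *$\ell$-admissible* if it has a subgroup $H$ with the following properties.

**(A1)** Every isomorphism between finite elementary abelian $\ell$-subgroups of $H$ is induced by conjugation in $G$.

**(A2)** $G$ is the normal closure of the set of elements of order $\ell$ in $H$.

**(A3)** For every finite $F\subseteq G$ and every positive integer $N$, some finite elementary abelian $\ell$-subgroup of $H$ has a basis $B$ with $|B|\ge N$ such that, for each $g\in F$:

- $gcg^{-1}\in B$ for all but at most $|B|/N$ elements $c\in B$;
- if $g\ne1$, then $gcg^{-1}\in B\setminus\{c\}$ for at least $N$ elements $c\in B$.

Throughout this section $G$ is $\ell$-admissible, $\operatorname{char}K\neq\ell$ and $R=KG$. Modules are right modules. We write $\varepsilon:R\to K$ for the augmentation and $\omega$ for its kernel. For a finite $\ell$-subgroup $V$ put $\widehat V=|V|^{-1}\sum_{v\in V}v$.

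Let $V\le H$ be elementary abelian of order $\ell^n$, and let $V_0$ have index $\ell$ in $V$. We call $e=\widehat{V_0}-\widehat V\in\omega$ an *elementary idempotent of level $n$*. By (A3) all levels $n\geq 1$ occur. By (A1) elementary idempotents of the same level are conjugate, so up to isomorphism the projective module $Q_n=eR$ depends only on $n$.

Suppose $V$ has index $\ell$ in an elementary abelian group $V'\le H$. Then exactly $\ell$ hyperplanes of $V'$ meet $V$ in $V_0$, and $e$ is the orthogonal sum of the corresponding idempotents. Therefore
$$
Q_n\cong Q_{n+1}^{\,\ell}. \tag{1}
$$

For $x\in R$ let $\|x\|\in[0,\infty]$ be the infimum of the numbers $k\ell^{-n}$ such that the endomorphism $r\mapsto xr$ of $R$ factors through $Q_n^{\,k}$. From the definition and (1) we have
$$
\|x+y\|\le\|x\|+\|y\|,\qquad \|uxv\|\le\|x\|\qquad(x,y,u,v\in R).
$$
Moreover, if $\|x\|<\ell^{-n}$, then $r\mapsto xr$ factors through $Q_n$.

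Give $\operatorname{Hom}(V,\mathbb F_\ell)$ the uniform probability measure $\mu$, and let $\zeta$ be a primitive $\ell$-th root of unity in an extension of $K$. For a subset $Y\subseteq\operatorname{Hom}(V,\mathbb F_\ell)$ closed under multiplication by nonzero scalars put
$$
e_Y=|V|^{-1}\sum_{\chi\in Y}\sum_{v\in V}\zeta^{\chi(v)}v .
$$
Then $e_Ye_Z=e_{Y\cap Z}$ and $e_{\{0\}}=\widehat V$. If $Y$ consists of the nonzero multiples of $\chi\neq 0$, then $e_Y=\widehat{\ker\chi}-\widehat V$. Thus every $e_Y$ lies in $KV$, and
$$
\|e_Y\|\le\mu(Y)\qquad\text{if }0\notin Y. \tag{2}
$$
If $Y$ is defined by a condition on the restriction of $\chi$ to a subgroup $W\le V$, then $e_Y$ equals the idempotent of $KW$ defined by the same condition.

**Lemma 1.** *For every finite set $F\subseteq G\setminus\{1\}$ there is an elementary idempotent $e$ such that $ege=0$ for all $g\in F$.*

**Proof.** We may assume that $F$ is nonempty. Apply (A3) with $N>4|F|$ and put $V=\langle B\rangle$. For each $g\in F$ in turn choose $c_g\in B$ with $c_g'=gc_gg^{-1}\in B\setminus\{c_g\}$, in such a way that the pairs $\{c_g,c'_g\}$ are disjoint. This is possible because each pair already chosen excludes at most four candidates.

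The set
$$
Y=\{\chi\mid \chi(c_g)\ne0\text{ and }\chi(c'_g)=0\text{ for all }g\in F\}
$$
is nonempty and does not contain $0$. For $g\in F$ we have
$$
e_Yge_Y=e_Y\,\widehat{\langle c_g'\rangle}\,g\,\bigl(1-\widehat{\langle c_g\rangle}\bigr)e_Y
=e_Y\,g\,\widehat{\langle c_g\rangle}\bigl(1-\widehat{\langle c_g\rangle}\bigr)e_Y=0 .
$$
Any elementary summand $e$ of $e_Y$ has the required property. ∎

**Lemma 2.** *Let $x_1,\dots,x_k\in R$, $z\in\omega$ and $\delta>0$. Then there are idempotents $d_0=0,d_1,\dots,d_m=1$ in $R$ such that, for all $i$ and $j$,*
$$
\|d_jx_i-x_id_j\|<\delta,\qquad \|z(d_j-d_{j-1})\|<\delta .
$$

**Proof.** By (A2), $z$ is a finite sum of terms $u(s-1)v$, where $u\in R$, $v\in G$ and $s\in H$ has order $\ell$. For any $t\in R$,
$$
u(s-1)vt=u(s-1)tv+u(s-1)(vt-tv).
$$
It therefore suffices, for a given finite set $F\subseteq G$, to make the following numbers arbitrarily small, uniformly in $j$:
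$$
\|gd_jg^{-1}-d_j\|\quad(g\in F),\qquad
\|(s-1)(d_j-d_{j-1})\|\quad(s\in F\cap H\text{ of order }\ell). \tag{3}
$$
We may assume that $F$ contains all powers of each such $s$.

Apply (A3) with $N\ge2|F|$. Put $V=\langle B\rangle$,
$$
B_0=\{c\in B\mid gcg^{-1}\in B\text{ for all }g\in F\},
$$
$n=|B_0|$ and $\eta=4|F|/N$. Then $n\ge|B|/2\ge N/2$. For $g\in F$ the symmetric difference of $B_0$ and $gB_0g^{-1}$ has at most $2|B\setminus B_0|\le\eta n$ elements.

For $\chi\in\operatorname{Hom}(V,\mathbb F_\ell)$ let $w(\chi)$ be the number of $c\in B_0$ with $\chi(c)\ne0$. Define $w_g(\chi)$ in the same way using $gB_0g^{-1}$. Put
$$
d_j=e_{\{w<j\}}\qquad(0\le j\le n+1).
$$
Then $d_0=0$, $d_{n+1}=1$ and $gd_jg^{-1}=e_{\{w_g<j\}}$.

The values $\chi(c)$, $c\in B$, are independent and uniformly distributed. Hence $w$ is binomial, and $\mu(w=i)\le\kappa/\sqrt n$ for all $i$, where $\kappa$ depends only on $\ell$. Also $w-w_g$ has mean $0$ and variance at most $\eta n$.

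If exactly one of $w(\chi)<j$ and $w_g(\chi)<j$ holds, then $\chi\ne0$ and $|w(\chi)-j|\le|w(\chi)-w_g(\chi)|$. By (2) and Chebyshev's inequality,
$$
\begin{aligned}
\|gd_jg^{-1}-d_j\|&\le\mu\bigl(|w-j|\le\eta^{1/3}\sqrt n\bigr)+\mu\bigl(|w-w_g|>\eta^{1/3}\sqrt n\bigr)\\
&\le\kappa\bigl(2\eta^{1/3}+n^{-1/2}\bigr)+\eta^{1/3}.
\end{aligned}
$$
This tends to $0$ as $N\to\infty$.

For the second number in (3), write $d_j-d_{j-1}=e_{\{w=j-1\}}$ as $e_Y$ or $e_Y+\widehat V$, with $0\notin Y$. By (2) we have $\|e_Y\|\le\kappa/\sqrt n$, so it remains to estimate $\|(s-1)\widehat V\|$.

The orbits of the elements of $B_0$ under conjugation by $\langle s\rangle$ lie in $B$. The products over these orbits generate a subgroup $U\le V$ of rank at least $n/\ell$ which is centralized by $s$. Now
$$
(s-1)\widehat V=(s-1)\bigl(\widehat U-\widehat{U\langle s\rangle}\bigr)\widehat V,
$$
and the middle factor is either $0$ or an elementary idempotent of level greater than $n/\ell$. So $\|(s-1)\widehat V\|\le\ell^{-n/\ell}$, which also tends to $0$. ∎

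Two homomorphisms $\varphi,\varphi':X\to M$ are called *equivalent*, written $\varphi\sim\varphi'$, if $\varphi'=\varphi\alpha$ for some automorphism $\alpha$ of $X$.

**Lemma 3.** *Let $Q$ be a projective module and $\varphi_0,\dots,\varphi_m:X\to M$ homomorphisms such that*

1. *$\varphi_0$ and $\varphi_m$ are surjective;*
2. *for each $j$ there is $\psi_j:Q\to M$ with $\varphi_j(X)+\psi_j(Q)=M$;*
3. *each $\varphi_j-\varphi_{j-1}$ factors through $Q$.*

*Then the maps $(\varphi_0,0)$ and $(\varphi_m,0)$ from $X\oplus Q^3$ to $M$ are equivalent.*

**Proof.** For a map $(\varphi,\psi):X_1\oplus X_2\to M$ and any $\gamma:X_2\to X_1$, a unitriangular automorphism gives $(\varphi,\psi)\sim(\varphi,\psi+\varphi\gamma)$. In particular, if $\varphi$ is surjective and $X_2$ is projective, then $\psi$ may be replaced by any other map.

Write $\varphi_j-\varphi_{j-1}=\theta_j\gamma_j$ with $\gamma_j:X\to Q$ and $\theta_j:Q\to M$. These two remarks give
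$$
\begin{aligned}
(\varphi_{j-1},\psi_{j-1},0,0)&\sim(\varphi_{j-1},\psi_{j-1},\theta_j,\psi_j)\sim(\varphi_j,\psi_{j-1},\theta_j,\psi_j)\\
&\sim(\varphi_j,\psi_j,0,\psi_j)\sim(\varphi_j,\psi_j,0,0).
\end{aligned}
$$
By condition 1, the maps $\psi_0$ and $\psi_m$ at the two ends of this chain may be replaced by $0$. ∎

**Theorem 1.** *Let $G$ be an $\ell$-admissible group and $K$ a field with $\operatorname{char}K\ne\ell$. Then $KG$ has stable range one if and only if it is directly finite.*

**Proof. Necessity.** Let $ax=1$. Then $xR+(1-xa)R=R$, so some $u=x+(1-xa)t$ is a unit. Since $au=1$, the element $a$ is a unit.

**Sufficiency.** Let $aR+bR=R$. After replacing $a$ by $a+b$ if $\varepsilon(a)=0$, and multiplying by a scalar, we have $\varepsilon(a)=1$. We may assume that $a$ is not a unit.

Put $M=R/bR$. Let $f:R\to M$ be the natural map and let $f'(r)=f(ar)$. Both maps are surjective. It suffices to prove $f\sim f'$. Indeed, an automorphism of the module $R$ is left multiplication by a unit $v$, and $f(v)=f'(1)$ means that $v\in a+bR$.

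We first arrange that $f$ and $f'$ vanish on a common nonzero direct summand. By direct finiteness $a$ is not right invertible, so $\ker f=bR\ne0$. If $f'$ were injective, then $M\cong R$ and $R\cong R\oplus bR$, contrary to direct finiteness. So both kernels are nonzero right ideals. Choose $b_1\in\ker f$ and $b_2\in\ker f'$ in which the identity of $G$ has coefficient $1$.

By Lemma 1 there is an elementary idempotent $e$ with $eb_1e=eb_2e=e$. By (1) the ring $eRe$ contains orthogonal idempotents $e_1,e_2$ with $e_1R\cong e_2R\cong Q_n$ for some $n$. Put $q_i=b_ie_i\in\omega$. Since $e_ib_je_j=e_ie_j$, the elements $q_1,q_2$ are orthogonal idempotents. They satisfy $e_iq_i=e_i$ and $q_ie_i=q_i$, so $q_iR\cong e_iR\cong Q_n$.

Hence there is a unit $u$ such that left multiplication by $u$ interchanges $q_1R$ and $q_2R$ and fixes $(1-q_1-q_2)R$ elementwise. Then $\varepsilon(u)=1$. The coset $au+bR$ contains a unit if and only if $a+bR$ does. So we may replace $a$ by $au$, after which both $f$ and $f'$ vanish on $q_1R$.

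Put $p=1-q_1$ and choose $x\in R$ with $f(ax)=f(1)$. Then
$$
f(p)=f(apx)=f(1). \tag{4}
$$
Apply Lemma 2 to the elements $p$ and $px$, with $z=a-1$ and $2\delta<\ell^{-(n+2)}$. Put
$$
a_j=1+(a-1)d_j,\qquad \varphi_j:pR\to M,\quad\varphi_j(r)=f(a_jr).
$$
We check the conditions of Lemma 3 with $X=pR$ and $Q=Q_{n+2}$. The maps $\varphi_0$ and $\varphi_m$ are the restrictions of $f$ and $f'$, and they are surjective by (4). Condition 3 holds because $\|a_j-a_{j-1}\|<\delta$.

For condition 2, fix $j$, write $d=d_j$ and put $r=p(1-d)+pxd\in pR$. Then
$$
a_jr=p(1-d)+apxd+y,
$$
where
$$
y=(a-1)\bigl((dp-pd)(1-d)+(dpx-pxd)d\bigr),\qquad\|y\|<2\delta .
$$
By (4),
$$
\varphi_j(r)=f(1)(1-d)+f(1)d+f(y)=f(1)+f(y).
$$
Thus $M=\varphi_j(pR)+f(yR)$. Left multiplication by $y$ factors through $Q$, so condition 2 holds.

By (1), $Q^3$ is a direct summand of $q_1R\cong Q^{\ell^2}$. Since $R=pR\oplus q_1R$ and both $f$ and $f'$ vanish on $q_1R$, Lemma 3 gives $f\sim f'$. ∎

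## 3. The construction of admissible groups

Let $C=A_5$. For a finite group $P$ and a subset $E=E^{-1}$ of $P\setminus\{1\}$ define
$$
W(P,E)=\bigl\langle\, C*P\ \bigm|\ [C,xCx^{-1}]=1\ \text{ for }x\in E\,\bigr\rangle .
$$
For $c\in C$ and $y\in P$ write $c_y=ycy^{-1}$ and $C_y=yCy^{-1}$. The groups $C_y$ and $C_z$ commute whenever $y^{-1}z\in E$. There is a retraction $W(P,E)\to P$ which is trivial on $C$.

Call the pair $(P,E)$ *good* if $P$ is an alternating group of order $N\ge N_0$ and $1\le|E|\le N^{1/4}$. Here $N_0$ is an absolute constant, large enough for the finitely many estimates below.

For a good pair fix a subgroup $D\cong A_4$ of $P$. If $P$ has degree $\nu$, the centralizer of an element $x\ne1$ has index at least $\nu$. So $y^{-1}xy\in D$ for at most $12N/\nu$ elements $y\in P$. Hence
$$
\text{every }x\in P\setminus\{1\}\text{ moves at least half of the cosets }yD. \tag{5}
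$$

Let $P'=\operatorname{Alt}(P)$, and regard $P$ as a subgroup of $P'$ acting by left multiplication. For a coset $yD$ let $L_{yD}$ be the group of permutations which act on $yD$ as right multiplication by an element of $D$ and fix all other points. These permutations are even. The groups $L_{yD}$ generate their direct product $L\le P'$.

**Lemma 4.** *Let $(P,E)$ be a good pair and $N=|P|$. Then there are a good pair $(P',E')$, with $P'=\operatorname{Alt}(P)$, and an epimorphism $\alpha:W(P,E)\to W(P',E')$ such that*

1. *the restriction of $\alpha$ to $P$ is the inclusion $P\le P'$;*
2. *for $c\in C$, the element $\alpha(c)$ is the product of an element of $P'$ and at most $2^{N+1}$ elements $c_y$, $y\in P'$;*
3. *$\alpha(C)$ centralizes all but at most five of the groups $L_{yD}$.*

**Proof.** Put $t_0=1$ and choose $t_1,\dots,t_4\in P$ independently and uniformly. By Dixon's theorem [14], the probability that two random elements generate an alternating group tends to $1$ with the degree. The probability that $t_it_j^{-1}\in E\cup\{1\}$ for some $i\ne j$ is at most $20(|E|+1)/N$. So there is a five-element set $T\subseteq P$ with
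$$
1\in T,\qquad\langle T\rangle=P,\qquad xT\cap T=\emptyset\quad(x\in E).
$$
Fix an isomorphism $\rho:C\to\operatorname{Alt}(T)\le P'$. For $x\in P$ we have $x\rho(C)x^{-1}=\operatorname{Alt}(xT)$. The alternating groups on two intersecting sets of size at least five generate the alternating group on their union. Since $1\in T$ and $T$ generates $P$, it follows that
$$
P'=\langle P,\rho(C)\rangle. \tag{6}
$$

As $T$ is not a subgroup, there is $x_0\in T$ with $x_0T\ne T$. Note that $x_0\in T\cap x_0T$. Put
$$
E_1=E\cup\{1,x_0,x_0^{-1}\},\qquad \Lambda=\langle L,\ \operatorname{Alt}(xT)\ (x\in E_1)\rangle\le P'.
$$
Partition $P$ into *blocks*, namely the set $Z=E_1TD$ and the cosets $yD$ outside $Z$. The group $\Lambda$ preserves each block, and
$$
|Z|\le60(N^{1/4}+3)\le N^{1/3},\qquad|\Lambda|\le|Z|!\cdot12^{N/12}\le2^N .
$$

Next we find $q\in P'$ with
$$
\Lambda\cap q^{-1}\Lambda q=1,\qquad q^{-1}\notin\Lambda q\Lambda . \tag{7}
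$$
Number the points of $P$ by $0,1,\dots,N-1$ so that the blocks are intervals. Choose a prime $k$ with $N^{1/3}<k\le2N^{1/3}$. It exceeds the degree of $P$, so it does not divide $N$. Let $q$ be the permutation $i\mapsto ki\bmod N$. If it is odd, precede it by a transposition inside a block; this does not change the images of the blocks.

All blocks have fewer than $k$ points, and $2k^2<N$. So $q$ sends any two points of one block to different blocks. An element of $\Lambda\cap q^{-1}\Lambda q$ preserves every block and the preimage under $q$ of every block, and is therefore trivial.

Let $I$ be the first block and $J$ the block containing $k$. Then $qI$ meets $J$, whereas $qJ\subseteq[k,2k^2)$ does not meet $I$. Thus $q^{-1}J$ meets $I$, but $gJ$ does not for any $g\in\Lambda q\Lambda$. This proves (7).

By (5), every $x\in P\setminus\{1\}$ maps some block $yD$ onto a different block. Consequently $x\notin\Lambda$ and $q\notin\Lambda x\Lambda$. Together with (7), this shows that the set $S=\Lambda\cup\Lambda q$ satisfies
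$$
\Lambda S=S,\qquad S\cap xS=\emptyset\quad(x\in P\setminus\{1\}),\qquad S\cap qS=\{q\}. \tag{8}
$$
Put
$$
E'=\{y^{-1}z\mid y,z\in PS\cup qS,\ y\ne z\}.
$$
Then $1\le|E'|\le\bigl((N+1)2^{N+1}\bigr)^2\le(N!/2)^{1/4}$, so $(P',E')$ is good.

In $W(P',E')$ the groups $C_y$, $y\in PS\cup qS$, commute pairwise. Hence
$$
\lambda(c)=\prod_{y\in S}c_y
$$
defines a homomorphism on $C$, and by (8) its image is centralized by $\Lambda$. As $\rho(C)\le\Lambda$, the formula $\alpha(c)=\rho(c)\lambda(c)$ also defines a homomorphism on $C$.

Let $x\in E_1\setminus\{1\}$. The groups $\lambda(C)$ and $x\lambda(C)x^{-1}$ commute by (8). Both centralize $\operatorname{Alt}(T)$ and $\operatorname{Alt}(xT)$, because these lie in $\Lambda\cap x\Lambda x^{-1}$. Therefore
$$
[\alpha(c),x\alpha(c')x^{-1}]=[\rho(c),x\rho(c')x^{-1}]\qquad(c,c'\in C). \tag{9}
$$
For $x\in E$ the right side is trivial. So $\alpha$ extends to a homomorphism $W(P,E)\to W(P',E')$ with property 1. Property 2 is clear. Property 3 holds because $L$ centralizes $\lambda(C)$ and $T$ meets at most five cosets $yD$.

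It remains to show that the image $\Gamma$ of $\alpha$ is the whole group. The simple group $\Sigma=\operatorname{Alt}(T\cup x_0T)$ is generated by $\operatorname{Alt}(T)$ and $\operatorname{Alt}(x_0T)$, which do not commute. By (9) with $x=x_0$ we have $\Gamma\cap\Sigma\ne1$. The subgroups $\alpha(C)$ and $x_0\alpha(C)x_0^{-1}$ of $\Gamma$ act on $\Sigma$ by conjugation in the same way as $\operatorname{Alt}(T)$ and $\operatorname{Alt}(x_0T)$. Thus $\Gamma\cap\Sigma$ is normal in $\Sigma$, and so $\rho(C)\le\Sigma\le\Gamma$.

It follows from (6) that $\Gamma$ contains $P'$, and hence also $\lambda(C)$. By (8),
$$
[\lambda(c),q\lambda(c')q^{-1}]=[c,c']_q .
$$
Since $C$ is perfect, $\Gamma$ contains $C_q$. Therefore $\Gamma=W(P',E')$. ∎

**Lemma 5.** *If $G$ is a subgroup of an ultraproduct of locally finite groups, then $KG$ is directly finite for every field $K$.*

**Proof.** Let $ab=1$, and let $F$ consist of $1$ and the supports of $a$ and $b$. Choose representing sequences for the elements of $F$. In almost every coordinate, two products of pairs of these representatives are equal exactly when the corresponding products are equal in $G$. Fix such a coordinate. The resulting elements $\bar a,\bar b$ lie in the group algebra of a finite group and satisfy $\bar a\bar b=1$. Hence $\bar b\bar a=1$, and so $ba=1$. ∎

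**Theorem 2.** *There is an infinite finitely generated group $G$ such that $KG$ has stable range one for every field $K$.*

**Proof.** Start with any good pair $(P_0,E_0)$ and apply Lemma 4 repeatedly. We obtain epimorphisms
$$
W_0\to W_1\to W_2\to\cdots,\qquad W_n=W(P_n,E_n),\quad P_{n+1}=\operatorname{Alt}(P_n).
$$
Put $N_n=|P_n|$, and let $D_n\le P_n$ be the chosen copy of $A_4$. Let $\pi_n:W_0\to P_n$ be the map to $W_n$ followed by the retraction.

Fix a nonprincipal ultrafilter $\mathcal U$ on the natural numbers. Let $G$ be the image of $W_0$ under $(\pi_n)$ in the ultraproduct $\prod_nP_n/\mathcal U$. It is finitely generated. The map $W_0\to G$ factors through every $W_n$, and the induced map is injective on $P_n\le W_n$. So $G$ contains the infinite group $H=\bigcup_nP_n$.

By Theorem 1 and Lemma 5, it suffices to verify (A1)–(A3) for this $H$, both for $\ell=2$ and for $\ell=3$.

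(A1) Two finite subgroups of $H$ lie in some $P_n$ and act freely on the set $P_n$. So any isomorphism between them is induced by a permutation $\sigma$ of $P_n$. As a $P_n$-set, $P_{n+1}$ is a union of an even number of copies of $P_n$. Applying $\sigma$ to each copy gives an even permutation of $P_{n+1}$. This element of $P_{n+2}$ induces the given isomorphism.

(A2) The group $P_0$ is generated by its elements of order $\ell$. Since $E_0\ne\emptyset$, the perfect group $C$ becomes abelian, and hence trivial, modulo the normal closure of $P_0$ in $W_0$. So this normal closure is $W_0$.

(A3) For $g\in W_0$ let $m_n(g)$ be the least $m$ such that the image of $g$ in $W_n$ is $\pi_n(g)$ times a product of $m$ elements of the form $c_y$. By property 2 of Lemma 4,
$$
m_{n+1}(g)\le2^{N_n+1}m_n(g).
$$
As $N_{n+1}=N_n!/2$, it follows that $m_n(g)/N_n\to0$.

Fix an element of order $\ell$ in $D_n$. For each coset $yD_n$ take the permutation of $P_n$ which is right multiplication by this element on $yD_n$ and the identity elsewhere. These $N_n/12$ permutations form a basis $B_n$ of an elementary abelian $\ell$-subgroup of $P_{n+1}$. Conjugation by $P_n$ permutes $B_n$ as $P_n$ permutes the cosets.

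By property 3 of Lemma 4, the image in $G$ of each element $c_y\in W_n$ centralizes all but at most five elements of $B_n$. Therefore the equality
$$
gbg^{-1}=\pi_n(g)\,b\,\pi_n(g)^{-1}\in B_n \tag{10}
$$
holds in $G$ for all but at most $5m_n(g)$ elements $b\in B_n$.

Now let $F\subseteq G$ be finite, and lift its elements to $W_0$. The set of $n$ such that $\pi_n(g)\ne1$ for the lift $g$ of every nontrivial element of $F$ belongs to $\mathcal U$, and so is infinite. For such $n$, by (5) and (10), each nontrivial $g\in F$ conjugates at least $N_n/24-5m_n(g)$ elements of $B_n$ to other elements of $B_n$. Thus $B=B_n$ satisfies (A3) when $n$ is a sufficiently large member of this set. ∎

Recall that a nontrivial group $G$ is *algebraically closed* if every finite system of equations and inequations with coefficients in $G$ which is solvable in an overgroup is solvable in $G$. Every group embeds in such a group [15], and such groups are simple [16]. *Hall's universal group* [11] is the countable locally finite group in which the inclusion of any finite subgroup extends to an embedding of any finite overgroup of that subgroup.

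**Theorem 3.** *The algebra $KG$ has stable range one in each of the following cases:*

1. *$G$ is algebraically closed and $\operatorname{char}K=0$;*
2. *$G$ is an ultrapower of Hall's universal group and $K$ is any field.*

**Proof.** The algebra $KG$ is directly finite, by Kaplansky's theorem on group algebras in characteristic $0$ [17] in case 1, and by Lemma 5 in case 2. By Theorem 1 it suffices to verify (A1)–(A3) with $H=G$ and $\ell\in\{2,3\}$.

Let $F$ be a finite subset of a group $A$, let $N\ge1$ and put $m=N^2(|F|+1)$. Consider the overgroup
$$
\bigl(\mathbb Z_\ell\wr(A\times\mathbb Z_N)\bigr)\times\mathbb Z_\ell^{\,m}
$$
of $A$, where $\mathbb Z_r$ denotes the cyclic group of order $r$. It is finite if $A$ is finite. Let $B$ consist of the standard generators of the base group at the positions in $(F\cup\{1\})\times\mathbb Z_N$, together with a basis of the last factor. Then $B$ has the properties in (A3), and $|B|$ is bounded in terms of $|F|$ and $N$.

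In case 1 take $A=G$. The properties of $B$ are expressed by finitely many equations and inequations, so (A3) holds in $G$. Condition (A1) follows in the same way by using an HNN extension. Condition (A2) holds because $G$ is simple and has elements of order $\ell$.

In case 2 let $U$ be Hall's group. Taking $A=\langle F\rangle$ for finite $F\subseteq U$ gives (A3) in $U$, with the above bound on $|B|$. An isomorphism between subgroups of a finite group is induced by conjugation in the symmetric group on that group, so (A1) holds in $U$. Every permutation of a finite set is a product of at most two involutions, and an involution of $A_4$ is a product of two elements of order $3$. Hence every element of $U$ is a product of at most four elements of order $\ell$. By Łoś's theorem these three properties pass to $G$. ∎

**Corollary.** *Every group embeds in a group whose group algebra has stable range one over every field of characteristic $0$. Every residually finite group embeds in a group whose group algebra has stable range one over every field.*

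**Proof.** The first assertion follows from case 1 of Theorem 3. A residually finite group embeds in an ultraproduct of finite groups, and hence in an ultrapower of Hall's group. So the second assertion follows from case 2. ∎

In particular, over any field $K$, the group $G$ may contain nonabelian free subgroups while $KG$ has stable range one. The first assertion of the Corollary does not extend to all fields, because stable range one implies direct finiteness, and this fails for some group algebras in every odd characteristic [18].

## References

1. H. Bass, *K-theory and stable algebra*, Publ. Math. IHÉS **22** (1964), 5–60.
2. L. N. Vaserstein, *Bass's first stable range condition*, J. Pure Appl. Algebra **34** (1984), 319–330.
3. E. G. Evans, Jr., *Krull–Schmidt and cancellation over local rings*, Pacific J. Math. **46** (1973), 115–121.
4. P. Ara, *Strongly π-regular rings have stable range one*, Proc. Amer. Math. Soc. **124** (1996), 3293–3298.
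5. D. Khurana, C. Kumar, *Group rings that are additively generated by idempotents and units*, arXiv:0904.0861.
6. D. S. Passman, *The algebraic structure of group rings*, Wiley-Interscience, New York, 1977.
7. K. Dykema, U. Haagerup, M. Rørdam, *The stable rank of some free product C\*-algebras*, Duke Math. J. **90** (1997), 95–121.
8. R. B. Warfield, Jr., *Cancellation of modules and groups and stable range of endomorphism rings*, Pacific J. Math. **91** (1980), 457–485.
9. M. Rørdam, *On the structure of simple C\*-algebras tensored with a UHF-algebra*, J. Funct. Anal. **100** (1991), 1–17.
10. A. S. Kechris, T. Tsankov, *Amenable actions and almost invariant sets*, Proc. Amer. Math. Soc. **136** (2008), 687–697.
11. P. Hall, *Some constructions for locally finite groups*, J. London Math. Soc. **34** (1959), 305–319.
12. Y. de Cornulier, *Finitely presented wreath products and double coset decompositions*, Geom. Dedicata **122** (2006), 89–108.
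13. K. Bonvallet, B. Hartley, D. S. Passman, M. K. Smith, *Group rings with simple augmentation ideals*, Proc. Amer. Math. Soc. **56** (1976), 79–82.
14. J. D. Dixon, *The probability of generating the symmetric group*, Math. Z. **110** (1969), 199–205.
15. W. R. Scott, *Algebraically closed groups*, Proc. Amer. Math. Soc. **2** (1951), 118–121.
16. B. H. Neumann, *A note on algebraically closed groups*, J. London Math. Soc. **27** (1952), 247–249.
17. I. Kaplansky, *Fields and rings*, 2nd ed., University of Chicago Press, Chicago, 1972.
18. E. I. Bunina, W. Lee, A. Miasnikov, K. Muliarchyk, *Failure of direct finiteness for group algebras in every odd characteristic*, arXiv:2610.22536.
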